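\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Vlasov-HMF damping without modulation]{Large time damping near inhomogeneous states of the Vlasov-HMF model, without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faou, Rousset and Seetohul on the dynamics, for times of order $1/\eps$, of symmetric perturbations of size $\eps$ of stable inhomogeneous states of the Vlasov-HMF model. We work in the fixed coordinates of a single pendulum, the one given by the magnetization at the final time, and we solve one convolution equation in a space of functions that are constant up to a decaying error. No modulation theory is needed. The argument applies to perturbations in $H^\sigma$ for every real $\sigma>3$, and it gives the decay rate $t^{-\sigma}$. We also give a short construction of the stationary states.
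\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, with its normalized measure, and let $\{f,g\}=\partial_xf\,\partial_vg-\partial_vf\,\partial_xg$. For distribution functions on $\T\times\R$ that are even, $f(t,x,v)=f(t,-x,-v)$, the Vlasov-HMF model reads
\begin{equation}\label{hmf}
\partial_tf+\{f,h_{m(t)}\}=0,\qquad m(t)=\Cc[f](t):=\int_{\T\times\R}\cos x\,f(t,x,v)\,dx\,dv,
\end{equation}
where
\[
h_M(x,v)=\frac{v^2}{2}-M\cos x
\]
is the Hamiltonian of the pendulum. The number $m(t)$ is the magnetization. The force is smooth and bounded, and an even datum in $C^1_c$ generates a unique global solution, which is even and constant along characteristics.

Near homogeneous equilibria, nonlinear Landau damping holds for the Vlasov-Poisson system in analytic or Gevrey regularity \cite{MV,BMM}, and for the HMF model in Sobolev regularity \cite{FR}. Near inhomogeneous equilibria most results are linear. We refer to \cite{FHR,BGHP} for the HMF model and to \cite{HRS,HRSS} for gravitational systems. For trapped particles, nonlinear phase mixing on long finite time intervals was obtained by Chaturvedi and Luk \cite{CL} near vacuum in a Kepler potential, and by Faou, Rousset and Seetohul \cite{FRS} near inhomogeneous states of \eqref{hmf}. Our purpose is to reprove the two theorems of \cite{FRS} by simpler means.

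A function $\eta=G(h_M)$ is a stationary solution of \eqref{hmf} as soon as $\Cc[\eta]=M$. Let $\varphi^t_M$ be the flow of $h_M$. For a function $K$ on $\R_+$ we put $\hat K(\xi)=\int_0^\infty e^{-it\xi}K(t)\,dt$, and we write $\jb t=(1+t^2)^{1/2}$. The following is Assumption 1.1 of \cite{FRS}.

\begin{assumption}\label{hyp}
There are $M_0>0$, an open interval $I_0\ni M_0$, a number $\kappa\in(0,M_0/10)$ and stationary states $\eta_M=G_M(h_M)$, $M\in I_0$, with the following properties.
\begin{itemize}
\item[\bf(H1)] $G_M$ is constant on $(-\infty,-M+\kappa]$ and vanishes on $[M-\kappa,\infty)$.
\item[\bf(H2)] $G_M(h)$ is a smooth function of $(M,h)$.
\item[\bf(H3)] The Penrose condition $|1-\hat K_M(\xi)|\ge c_0>0$ holds for $M\in I_0$ and $\operatorname{Im}\xi\le0$, where
\[
K_M(t)=\int_{\T\times\R}\{\eta_M,\cos x\}\,(\cos x)\circ\varphi^t_M\,dx\,dv,\qquad t\ge0.
\]
\end{itemize}
\end{assumption}

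Only the values of $G_M$ on $[-M,\infty)$ matter, and in (H1) we have extended it to the left by a constant. The formula for $K_M$ is that of \cite{FRS} after the symplectic change of variables $\varphi^t_M$. The first result is \cite[Theorem 1.2]{FRS}.

\begin{theorem}\label{thm1}
Assumption \ref{hyp} is satisfied by a branch of nonnegative states such that $\int\eta_M\,dx\,dv=1$ for all $M\in I_0$.
\end{theorem}

To state the main result, let $\Phi_M(\theta,a)$ be the action-angle parametrization of the region inside the separatrix of $h_M$, and let $\omega_M(a)$ be the frequency. Both are recalled in Section \ref{sec:coord}.

\begin{theorem}\label{thm2}
Let Assumption \ref{hyp} hold and let $\sigma>3$ be a real number. There are positive constants $\Lambda$, $C$, $\eps_0$ and $a_-<a_+$ with the following property. Let $0<\eps<\eps_0$, and let $f$ solve \eqref{hmf} with datum $f^0=\eta_{M_0}+\eps r^0$, where $r^0$ is even and
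\[
\|r^0\|_{H^\sigma}\le1,\qquad \operatorname{supp}r^0\subset\{|h_{M_0}|\le M_0-\kappa\}.
\]
Set $T_\eps=1/(C\eps)$ and $M=\Cc[f](T_\eps)$. Then $M\in I_0$ and $|M-M_0|\le\Lambda\eps$. Writing $f(t)=\eta_M+\eps r(t)$, we have for $0\le t\le T_\eps$:
\begin{itemize}
\item[(i)] $\zeta(t)=\Cc[r](t)$ satisfies $|\zeta(t)|\le\Lambda\jb t^{-\sigma}$;
\item[(ii)] $f(t)-\eta_{M_0}$ is supported in $\Kk:=\{|h_{M_0}|\le M_0-\kappa/2\}$;
\item[(iii)] $g(t,\theta,a)=r\big(t,\Phi_M(\theta+t\omega_M(a),a)\big)$ is supported in $\T\times J$, with $J=[0,a_+]$, and
\[
\jb t^{-1}\|g(t)\|_{H^\sigma}+\|g(t)\|_{H^{\sigma-2}}\le\Lambda .
\]
For $a\le a_-$, the function $g$ equals the constant $\eps^{-1}\big(G_{M_0}(-M_0)-G_M(-M)\big)$.
\end{itemize}
\end{theorem}

Theorem 1.3 of \cite{FRS} asserts, for $\sigma\ge6$ and on the same time scale, that there is a decomposition $f=\eta_{M(t)}+\eps r$ for which
\[
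|\dot M|\le\Lambda\eps^2\jb t^{5-2\sigma},\qquad|\zeta|\le\Lambda\jb t^{1-\sigma},\qquad\jb t^{-3}\|g\|_{H^\sigma}+\|g\|_{H^{\sigma-4}}\le\Lambda .
\]
There $g$ is defined with $\Phi_{M(t)}$ and the phase $\int_0^t\omega_{M(\tau)}\,d\tau$ and is supported in a fixed set $\T\times J$, and (ii) holds with some $\kappa_0\le\kappa/4$ in place of $\kappa/2$. All of this follows from Theorem \ref{thm2} with $M(t)\equiv M$ and $\kappa_0=\kappa/4$. Our parameter is read off the solution at the final time, whereas the proof in \cite{FRS} selects it at each instant by an orthogonality condition. If the central value $G_M(-M)$ does not depend on $M$, one can take $J=[a_-,a_+]$. Otherwise the constant in (iii) is forced by (ii), however the parameter is chosen.

The proof rests on three observations. First, on $[0,T]$ the difference $m(t)-m(T)$ is expected to decay, so the fixed coordinates of $h_{m(T)}$ are accurate enough. This removes the moving chart, its generating Hamiltonian and the equation for $\dot M$. Second, the linear Volterra equation is well posed in the space of functions of the form ``constant $+\,O(\jb t^{-\sigma})$''. The shift $m(T)-M_0$ and the decay are then estimated together, with no orthogonality condition and no implicit function theorem. Third, when the frequency replaces the action as a coordinate, all phases are linear and independent of $M$, and every oscillatory integral is a Fourier transform. We use (H3) only at $M_0$, and the other states of the branch appear only in the last step.

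Several ingredients are borrowed. Freezing a parameter at the final time is classical in the stability theory of solitons \cite{BP}, and it is used in \cite{FRS} to approximate the kernel of the modulated Volterra equation. Here it is applied to the whole problem. The scheme that couples a Volterra equation with a bounded low norm and a growing high norm comes from \cite{FR,FRS}, and the splitting of time weights in Lemma \ref{mix} is standard in that literature, see \cite{BMM}. As in \cite{FRS}, the echoes cost one power of $T$, which is the reason for the restriction $T\lesssim1/\eps$. For Theorem \ref{thm1} we keep from \cite{FRS} the shape of the profile, a high narrow plateau on a low wide one, and the use of the harmonics of slow orbits. We replace the asymptotic analysis near the separatrix by one inequality at the bottom of the continuous spectrum, a scalar form of the Birman--Schwinger criterion of \cite{HRS,HRSS}.

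\section{Frequency-angle coordinates}\label{sec:coord}

Let $M>0$ and $0<k<1$. The orbit of $h_M$ issued from $(0,2k\sqrt M)$ has energy $M(2k^2-1)$ and is given by $\sin(x/2)=k\operatorname{sn}(\sqrt M\,t,k)$. Its frequency is
\[
y=\frac{\pi\sqrt M}{2\bK(k)},\qquad\bK(k)=\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-k^2\sin^2\psi}} .
\]
Since $\bK'>0$, $\bK(0)=\pi/2$ and $\bK(1^-)=\infty$, the map $k\mapsto y$ is a decreasing diffeomorphism onto $(0,\sqrt M)$. Therefore
\[
\Psi_M(\theta,y)=\varphi_M^{\theta/y}(0,2k\sqrt M)
\]
is a diffeomorphism from $\T\times(0,\sqrt M)$ onto $\{|h_M|<M\}$, which depends smoothly on $M$. We have
\begin{equation}\label{flow}
\varphi^t_M\circ\Psi_M(\theta,y)=\Psi_M(\theta+ty,y),\qquad dx\,dv=j(y)\,d\theta\,dy .
\end{equation}
The smooth density $j>0$ does not depend on $\theta$ because the flow preserves area. The action $a\in(0,8\sqrt M/\pi)$ is the area enclosed by the orbit divided by $2\pi$. Writing $y=\omega_M(a)$, we have $\Phi_M(\theta,a)=\Psi_M(\theta,\omega_M(a))$. Another smooth choice of the origin of angles would not affect any estimate.

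For a function $b(\theta,y)$ we set
\[
b^t(\theta,y)=b(\theta+ty,y),
\]
and we say that $b$ has \emph{zero mean} if $\int_\T b\,d\theta=0$ for all $y$. The reflection $v\mapsto-v$ corresponds to $\theta\mapsto\pi-\theta$, so functions that are odd in $v$ have zero mean. In the chart $\Psi_M$ we write
\begin{equation}\label{coef}
\cos x=\bar c(y)+c(\theta,y),\qquad D:=\{\,\cdot\,,\cos x\}=\sin x\,\partial_v=\alpha\,\partial_\theta+\beta\,\partial_y,
\end{equation}
where $c$ has zero mean. The function $\beta=Dy$ is the product of $v\sin x$ and a function of $h_M$, so it has zero mean too. The classical Fourier series of $\operatorname{sn}^2$ \cite[22.11.13]{DLMF}, applied to $\cos x=1-2k^2\operatorname{sn}^2$, gives
\begin{equation}\label{sn}
c(\theta,y)=\sum_{n\ge1}c_n(y)\cos2n\theta,\qquad c_n=\frac{4\pi^2}{\bK(k)^2}\,\frac{nq^n}{1-q^{2n}}>0,
\end{equation}
where $q\in(0,1)$ is the nome. This formula is needed only for Theorem \ref{thm1}.

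The following conventions are in force in Sections \ref{sec:mix} and \ref{sec:nl}. Fix $\mu\in(0,\kappa/4]$ and a compact interval $Y\subset(0,\sqrt{M_0-\mu})$ such that, whenever $|M-M_0|\le\mu$,
\[
M\in I_0\qquad\text{and}\qquad\Kk\subset\Psi_M(\T\times Y).
\]
For functions supported in $\Kk$, the Sobolev norms in $(x,v)$, in $(\theta,y)$ and in $(\theta,a)$ are equivalent, uniformly in $M$. We call \emph{coefficient} a smooth function on $\T\times\R$, supported in a fixed compact set, that depends smoothly on parameters in $[M_0-\mu,M_0+\mu]$. We multiply $j,\bar c,c,\alpha,\beta$ by a cutoff $\chi(y)\in C_c^\infty(0,\sqrt{M_0-\mu})$ equal to $1$ near $Y$, without changing their names. They become coefficients, and $c$ and $\beta$ still have zero mean. The constants implicit in $\lesssim$ never depend on the parameters, on time, on $\eps$ or on $r^0$.

\section{A mixing lemma}\label{sec:mix}

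The next lemma contains all the decay estimates for Theorem \ref{thm2}. Its second part controls the echoes.

\begin{lemma}\label{mix}
Let $b$ and $d$ be coefficients, and assume that $d$ has zero mean. For $p\ge0$, $\sigma>2$ and $t\ge0$, we have
\begin{align}
\Big|\int u\,d^t\,d\theta\,dy\Big|&\lesssim\jb t^{-p}\|u\|_{H^p},\label{mix1}\\
\int_0^t\jb s^{-\sigma}\Big|\int u(s)\,b^s\,d^t\,d\theta\,dy\Big|\,ds&\lesssim\jb t^{-\sigma}\sup_{0\le s\le t}\Big(\|u(s)\|_{H^2}+\frac{\|u(s)\|_{H^\sigma}}{\jb s}\Big).\label{mix2}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$, $n\in\Z$ and $\lambda\in\R$. Plancherel's formula, the inequality $\jb\lambda\lesssim\jb\xi\jb{\xi-\lambda}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{basic}
\Big|\int u\,\phi(y)\,e^{in\theta+i\lambda y}\,d\theta\,dy\Big|\lesssim\jb\lambda^{-p}\|u\|_{H^p}\|\phi\|_{H^p}.
\end{equation}
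Expand $b=\sum_nb_n(y)e^{in\theta}$ and $d=\sum_{\ell\ne0}d_\ell(y)e^{i\ell\theta}$. Every Sobolev norm of $b_n$ and $d_\ell$ decays faster than any power of the index. Summing \eqref{basic} with $\phi=d_\ell$ and $\lambda=\ell t$ gives \eqref{mix1}.

The inner integral in \eqref{mix2} is the sum over $n\in\Z$ and $\ell\neq0$ of
\[
I_{n\ell}(s)=\int u(s)\,b_nd_\ell\,e^{i(n+\ell)\theta+i\lambda y}\,d\theta\,dy,\qquad\lambda=ns+\ell t .
\]
Since $\ell\ne0$, we have $t\le|\lambda|+|n|s$, hence $\jb t^\sigma\jb s^{-\sigma}\lesssim\jb\lambda^\sigma\jb s^{-\sigma}+|n|^\sigma$. We apply \eqref{basic} with $p=\sigma$ for the first term and with $p=2$ for the second. If $A$ denotes the supremum in \eqref{mix2}, this gives
\[
\jb t^\sigma\jb s^{-\sigma}|I_{n\ell}(s)|\lesssim A\,\|b_nd_\ell\|_{H^\sigma}\Big(\jb s^{1-\sigma}+\frac{|n|^\sigma}{\jb{ns+\ell t}^2}\Big).
\]
The last fraction vanishes for $n=0$, and otherwise its integral over $s\in\R$ is $\pi|n|^{\sigma-1}$. We integrate in $s$ and sum over $n$ and $\ell$.
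\end{proof}

\section{Stable stationary states: proof of Theorem \ref{thm1}}

In this section $h=h_1$, and we use the chart $\Psi_1$ without cutoff. Let $\Omega(e)$ be the frequency of the orbit $\{h=e\}$. It decreases from $1$ to $0$ on $(-1,1)$, so we can fix $-1<e_1<e_2<1$ with $\Omega(e_2)<\Omega(e_1)/2$. Put $\lambda_*=2\Omega(e_2)$. Consecutive intervals $\big(2n\Omega(e_2),2n\Omega(e_1)\big)$ overlap, and therefore
\begin{equation}\label{bands}
\bigcup_{n\ge1}\big(2n\Omega(e_2),2n\Omega(e_1)\big)=(\lambda_*,\infty).
\end{equation}

\subsection{The branch}
We call \emph{profile} a smooth nonincreasing function $P$ on $\R$ that is constant on a neighbourhood of $(-\infty,-1]$, vanishes on $[e_2,\infty)$, and satisfies $\int P(h)\,dx\,dv=1$. Fix a profile $P_1$ with $P_1'<0$ on $(e_1,e_2)$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $0<\tau<1+e_1$, let $P_0$ be the profile proportional to $\phi((1+e)/\tau)$.

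Set $A_i=\int\cos x\,P_i(h)\,dx\,dv$. Then $A_1<1$, and $A_0\ge1-\tau$ because $\cos x\ge1-\tau$ on $\{h\le-1+\tau\}$. We take $\tau$ so small that $A_0>\max(A_1,1/2)$. For small $s\ge0$ we define
\begin{equation}\label{branch}
P_s=(1-s)P_0+sP_1,\qquad M=(1-s)A_0+sA_1,\qquad G_M(e)=M^{-1/2}P_s(e/M).
\end{equation}
Since $h_M(x,\sqrt M\,v)=Mh(x,v)$, the function $\eta_M=G_M(h_M)$ has mass $1$ and magnetization $M$. It is thus stationary. The map $s\mapsto M$ is affine and not constant, so (H2) holds, and (H1) holds for small $\kappa$. The same scaling gives
\begin{equation}\label{scal}
\hat K_M(\xi)=\frac1M\,\hat K[P_s]\Big(\frac\xi{\sqrt M}\Big),\qquad K[P](t):=\int P'(h)\,v\sin x\,(\cos x)\circ\varphi_1^t\,dx\,dv .
\end{equation}

\subsection{The Penrose condition}
Let $P$ be a profile. Using $v\sin x=-y\,\partial_\theta c$, \eqref{flow} and \eqref{sn}, we find
\[
K[P](t)=\sum_{n\ge1}\int_0^1 2ny\sin(2nyt)\,\nu_n(y)\,dy,\qquad\nu_n=\tfrac12|P'(h)|\,c_n^2\,j .
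\]
Equivalently,
\begin{equation}\label{sine}
K[P](t)=\int_0^\infty\lambda\sin(\lambda t)\,\nu(\lambda)\,d\lambda,\qquad\nu(\lambda)=\sum_{n\ge1}\frac1{2n}\,\nu_n\Big(\frac\lambda{2n}\Big).
\end{equation}
The $\nu_n$ are supported in a fixed compact subset of $[\Omega(e_2),1)$, and all their derivatives decay rapidly in $n$. Hence $\nu$ is a nonnegative Schwartz function supported in $[\lambda_*,\infty)$, and $K[P]$ is rapidly decreasing. Moreover $\int\nu\,d\lambda=\int|P'(h)|\,c^2\,dx\,dv$, and the quantity
\[
B[P]=\int_{\lambda_*}^\infty\frac{\lambda^2}{\lambda^2-\lambda_*^2}\,\nu(\lambda)\,d\lambda
\]
is finite and depends linearly on $P$.

\begin{lemma}\label{pen}
Let $P$ be a profile with $P'<0$ on $(e_1,e_2)$, and let $\operatorname{Im}\xi\le0$. If $|\operatorname{Re}\xi|\le\lambda_*$, then $|\hat K[P](\xi)|\le B[P]$. If $|\operatorname{Re}\xi|>\lambda_*$, then $\hat K[P](\xi)$ is not real.
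\end{lemma}

\begin{proof}
By \eqref{sn} and \eqref{bands}, $\nu>0$ on $(\lambda_*,\infty)$. For $\operatorname{Im}\xi<0$, \eqref{sine} gives
\[
\hat K[P](\xi)=\int_{\lambda_*}^\infty\frac{\lambda^2}{\lambda^2-\xi^2}\,\nu(\lambda)\,d\lambda .
\]
If $|\operatorname{Re}\xi|\le\lambda_*$, then $\operatorname{Re}(\lambda^2-\xi^2)\ge\lambda^2-\lambda_*^2$. This proves the first claim, which extends to real $\xi$ by continuity. If $|\operatorname{Re}\xi|>\lambda_*$ and $\operatorname{Im}\xi<0$, the imaginary part of the integral has the sign of $\operatorname{Im}(\xi^2)\neq0$. Finally, for real $\xi$ with $|\xi|>\lambda_*$, inversion of the sine transform in \eqref{sine} gives $\operatorname{Im}\hat K[P](\xi)=-\frac\pi2\,\xi\,\nu(|\xi|)\ne0$.
\end{proof}

It remains to choose $\tau$ and $s$. The set $\{h\le-1+\tau\}$ has area comparable to $\tau$, so $|P_0'|\lesssim\tau^{-2}$. This set is a union of orbits on which $1-\tau\le\cos x\le1$, so $|c|\le\tau$ there. The function $\nu$ associated with $P_0$ is supported where $\lambda\ge2\Omega(e_1)>2\lambda_*$. Hence
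\[
B[P_0]\le\frac43\int|P_0'(h)|\,c^2\,dx\,dv\lesssim\tau .
\]
Fix $\tau$ such that $B[P_0]<1/2$. Then fix $s_0\in(0,1)$ such that $B[P_s]<1/2<M$ for $0\le s\le s_0$. By Lemma \ref{pen} and \eqref{scal}, $1-\hat K_M(\xi)$ does not vanish for $s\in[s_0/2,s_0]$ and $\operatorname{Im}\xi\le0$. This function is continuous in $(s,\xi)$. By the Riemann--Lebesgue lemma for $K[P_0]$ and $K[P_1]$, it tends to $1$ as $|\xi|\to\infty$, uniformly in $s$. So it is bounded away from zero. We take for $I_0$ the image of $(s_0/2,s_0)$ under $s\mapsto M$, and for $M_0$ any point of $I_0$. This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:nl}

We abbreviate $G=G_{M_0}$, $\eta=\eta_{M_0}$ and $K=K_{M_0}$.

\subsection{Choice of the frame and bootstrap assumption}
For a continuous function $F$ on $[0,T]$, let
\[
\|F\|_T=|F(T)|+\sup_{0\le t\le T}\jb t^\sigma|F(t)-F(T)| .
\]
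Since $\jb t\le\jb T$, we have for every constant $F_\infty$
\begin{equation}\label{norm}
\|F\|_T\le|F_\infty|+3\sup_{0\le t\le T}\jb t^\sigma|F(t)-F_\infty| .
\end{equation}
Given $T\ge0$, we set
\[
w(t)=m(t)-M_0,\qquad\delta=\|w\|_T,\qquad M=m(T),\qquad z(t)=m(t)-M .
\]
By definition,
\begin{equation}\label{z}
|M-M_0|\le\delta,\qquad|z(t)|\le\delta\jb t^{-\sigma}\quad\text{on }[0,T].
\end{equation}
Until Section \ref{sec:end} we assume that
\begin{equation}\label{boot}
\jb T\,(\eps+\delta)\le\delta_0,
\end{equation}
where $\delta_0\le\min(1,\mu)$ is a small constant. Our goal is to deduce that $\delta\lesssim\eps$.

\begin{lemma}\label{supp}
For $0\le t\le T$, the function $f(t)-\eta$ is supported in $\Kk$.
\end{lemma}

\begin{proof}
Let $E=1+M+h_M\ge1+v^2/2$. Along a characteristic, $\dot E=-z\,v\sin x$, so $|\frac d{dt}\sqrt E|\le|z|$. By \eqref{z}, the quantity $(1+M_0+h_{M_0})^{1/2}$ therefore varies by $O(\delta)$ on $[0,T]$, uniformly over all characteristics. If $\delta_0$ is small, a characteristic that lies in $\{h_{M_0}<-M_0+\kappa/2\}$ at time $t$ started in $\{h_{M_0}<-M_0+\kappa\}$, where $f^0=G(-M_0)$. Likewise, one that lies in $\{h_{M_0}>M_0-\kappa/2\}$ started in $\{h_{M_0}>M_0-\kappa\}$, where $f^0=0$. In both cases $f(t)=\eta$ at the point considered.
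\end{proof}

\subsection{Equations for the perturbation}
In terms of the frozen Hamiltonian, \eqref{hmf} reads
\begin{equation}\label{frozen}
\partial_tf+\{f,h_M\}=z\,Df .
\end{equation}
Let $\eta_*=G(h_M)$ and $\rho=f-\eta_*$. If $|M'-M_0|\le\mu$, then (H1) shows that $G(h_{M'})-\eta$ and $D[G(h_{M'})]$ are supported in $\Kk$. So $\rho(t)$ is supported in $\Kk$. We define
\[
u(t)=\big(\rho(t)\circ\Psi_M\big)^t,
\]
extended by zero to $\T\times\R$. Since $\rho(0)=\eps r^0+\eta-\eta_*$, we have $\|u(0)\|_{H^\sigma}\lesssim\eps+\delta$. From $\{\eta_*,h_M\}=0$, \eqref{flow} and \eqref{coef} we obtain
\begin{equation}\label{equ}
\partial_tu=z(t)\big(\gamma^t+V_t\cdot\nabla u\big),\qquad V_t=(\alpha^t-t\beta^t,\ \beta^t),
\end{equation}
where $\gamma=(D\eta_*)\circ\Psi_M$ is a coefficient.

To get an equation for $w=\Cc[f-\eta]$, we use that $\{\eta,h_M\}=-(M-M_0)D\eta$. Then \eqref{frozen} gives
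\[
\partial_t(f-\eta)+\{f-\eta,h_M\}=z\,D\eta_*+(M-M_0)\,D\eta+z\,D\rho .
\]
Let $X_t=(\cos x)\circ\varphi^t_M$. We multiply the equation at time $s$ by $X_{t-s}$ and integrate over $(s,x,v)\in[0,t]\times\T\times\R$. With $*$ denoting convolution on $[0,t]$, the result is
\[
w=S+L_{M,M}*z+L_{M_0,M}*(M-M_0)+N,
\]
where
\begin{gather*}
S(t)=\eps\int r^0X_t\,dx\,dv,\qquad L_{M',M}(t)=\int D[G(h_{M'})]\,X_t\,dx\,dv,\\
N(t)=-\int_0^tz(s)\int\rho(s)\,DX_{t-s}\,dx\,dv\,ds .
\end{gather*}
In the last term we integrated by parts in $v$. Since $w=z+(M-M_0)$, we arrive at
\begin{equation}\label{volt}
w-K*w=S+(L_{M,M}-K)*z+(L_{M_0,M}-K)*(M-M_0)+N .
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{ker}
For every $p\ge0$, all $t\ge0$ and all $M,M'\in[M_0-\mu,M_0+\mu]$,
\[
|K(t)|\lesssim\jb t^{-p},\qquad|L_{M',M}(t)-K(t)|\lesssim\big(|M-M_0|+|M'-M_0|\big)\jb t^{-p}.
\]
\end{lemma}

\begin{proof}
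The function $D[G(h_{M'})]=G'(h_{M'})\,v\sin x$ is odd in $v$ and supported in $\Kk$. Hence $b=j\,D[G(h_{M'})]\circ\Psi_M$ is a coefficient with zero mean. As $X_t\circ\Psi_M=\bar c+c^t$ on its support, we get $L_{M',M}(t)=\int b\,c^t\,d\theta\,dy$. The derivative of this integral with respect to $M$ or $M'$ is $\int\big(\partial b\,c^t+b\,(\partial c)^t\big)\,d\theta\,dy$, and $\partial c$ has zero mean. By \eqref{mix1}, $L_{M',M}(t)$ and these derivatives are $O(\jb t^{-p})$. The lemma follows because $K=L_{M_0,M_0}$.
\end{proof}

\begin{lemma}\label{lin}
Let $F$ be continuous on $[0,T]$, and let $R$ be a function on $\R_+$ such that $|R|_\sigma:=\int_0^\infty\jb t^\sigma|R(t)|\,dt<\infty$. Then, uniformly in $T$,
\[
\|R*F\|_T\lesssim|R|_\sigma\|F\|_T\qquad\text{and}\qquad\|F\|_T\lesssim\|F-K*F\|_T .
\]
\end{lemma}

\begin{proof}
We have
\[
R*F(t)-F(T)\int_0^\infty R=\int_0^tR(t-s)\big(F(s)-F(T)\big)\,ds-F(T)\int_t^\infty R .
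\]
Since $\jb t\lesssim\jb{t-s}\jb s$, the right-hand side is $O(|R|_\sigma\|F\|_T\jb t^{-\sigma})$. The first estimate follows from \eqref{norm}.

For the second we use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $K\in L^1(\R_+)$ and $\hat K(\xi)\neq1$ for $\operatorname{Im}\xi\le0$, then there is $R\in L^1(\R_+)$ with $R=K+K*R$. It applies by (H3) and Lemma \ref{ker}. On the real line $\hat R=\hat K/(1-\hat K)$, where $|1-\hat K|\ge c_0$ and $\hat K$ belongs to every $H^p(\R)$. So $\hat R$ belongs to every $H^p(\R)$. Thus $\jb t^pR\in L^2$ for all $p$, and $|R|_\sigma<\infty$. Now $F_1=F-K*F$ satisfies $F=F_1+R*F_1$, and the first estimate concludes the proof.
\end{proof}

\subsection{Sobolev estimates}

\begin{proposition}\label{energy}
For $0\le t\le T$,
\[
\|u(t)\|_{H^2}+\|u(t)\|_{H^{\sigma-2}}+\jb t^{-1}\|u(t)\|_{H^\sigma}\lesssim\eps+\delta .
\]
\end{proposition}

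\begin{proof}
Let $\Xi=(n,\xi)\in\Z\times\R$ be the Fourier variable on $\T\times\R$, and let $\|V\|_{\Aa^p}$ be the $L^1$ norm of $\jb\Xi^p\hat V(\Xi)$. For a coefficient $b$ we have $\widehat{b^t}(n,\xi)=\hat b(n,\xi-nt)$. Hence
\[
\|\gamma^t\|_{H^p}\lesssim\jb t^p,\qquad\|V_t\|_{\Aa^p}\lesssim\jb t^{p+1}.
\]
For $p\ge1$, the mean value theorem gives
\[
\big|\jb\Xi^p-\jb{\Xi'}^p\big|\,|\Xi'|\lesssim\jb{\Xi-\Xi'}\jb{\Xi'}^p+\jb{\Xi-\Xi'}^p\jb{\Xi'} .
\]
By Young's inequality we get the following elementary form of the Kato--Ponce estimate \cite{KP}:
\[
\big\|\jb\nabla^p(V\cdot\nabla u)-V\cdot\nabla\jb\nabla^pu\big\|_{L^2}\lesssim\|V\|_{\Aa^1}\|u\|_{H^p}+\|V\|_{\Aa^p}\|u\|_{H^1}.
\]
We apply $\jb\nabla^p$ to \eqref{equ}, with $1\le p\le\sigma$, and take the scalar product with $\jb\nabla^pu$. After an integration by parts, the transport term is controlled by $\|\operatorname{div}V_t\|_{L^\infty}\lesssim\|V_t\|_{\Aa^1}$. With \eqref{z} we obtain
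\begin{equation}\label{gron}
\frac d{dt}\|u\|_{H^p}\lesssim\delta\jb t^{2-\sigma}\|u\|_{H^p}+\delta\jb t^{p-\sigma}\big(1+\jb t\|u\|_{H^1}\big).
\end{equation}
For given $z$, \eqref{equ} is a linear equation with coefficients smooth in $(\theta,y)$, so this computation is justified by smoothing $u(0)$.

The weight $\jb t^{2-\sigma}$ is integrable because $\sigma>3$. For $p=1$, Gronwall's lemma gives $\|u\|_{H^1}\lesssim\eps+\delta$. Then $\jb t\|u\|_{H^1}\lesssim1$ by \eqref{boot}, and Gronwall's lemma applied again to \eqref{gron} yields
\[
\|u(t)\|_{H^p}\lesssim\eps+\delta+\delta\int_0^t\jb s^{p-\sigma}\,ds .
\]
We take $p=2$, $p=\sigma-2$ and $p=\sigma$.
\end{proof}

\subsection{Estimate of the magnetization}

\begin{proposition}\label{main}
There are $\delta_0>0$ and $C_0>0$ such that \eqref{boot} implies $\delta\le C_0\eps$.
\end{proposition}

\begin{proof}
We estimate the right-hand side of \eqref{volt}. First,
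\[
S(t)=\eps\int j\,(r^0\circ\Psi_M)\,(\bar c+c^t)\,d\theta\,dy .
\]
The part with $\bar c$ is a constant of size $O(\eps)$, and the part with $c^t$ is $O(\eps\jb t^{-\sigma})$ by \eqref{mix1}. So $\|S\|_T\lesssim\eps$ by \eqref{norm}. Next, $\|z\|_T$ and $|M-M_0|$ are at most $\delta$. By Lemmas \ref{ker} and \ref{lin}, the two convolutions on the right of \eqref{volt} have norm $O(\delta^2)$.

We turn to $N$. In the chart $\Psi_M$ we have, on $\T\times Y$,
\[
DX_\tau=\beta\,\bar c\,'+\alpha\,(\partial_\theta c)^\tau+\beta\,(\partial_yc)^\tau+\tau\beta\,(\partial_\theta c)^\tau .
\]
We take $\tau=t-s$ and change $\theta$ into $\theta+sy$. This gives $N=N_0+N_1$, with
\begin{align*}
N_0(t)&=-\int_0^tz(s)\int u(s)\,(j\bar c\,'\beta)^s\,d\theta\,dy\,ds,\\
N_1(t)&=-\int_0^tz(s)\int u(s)\Big[(j\alpha)^s(\partial_\theta c)^t+(j\beta)^s(\partial_yc)^t+(t-s)(j\beta)^s(\partial_\theta c)^t\Big]\,d\theta\,dy\,ds .
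\end{align*}
The coefficient $j\bar c\,'\beta$ has zero mean. By \eqref{mix1} with $p=2$, \eqref{z} and Proposition \ref{energy},
\[
|N_0'(t)|\lesssim\delta(\eps+\delta)\jb t^{-\sigma-2}.
\]
Since $N_0(0)=0$, integration gives $\|N_0\|_T\lesssim\delta(\eps+\delta)$.

The coefficients $\partial_\theta c$ and $\partial_yc$ also have zero mean. We bound $t-s$ by $T$ and apply \eqref{mix2} to each of the three terms of $N_1$. By \eqref{z} and Proposition \ref{energy},
\[
|N_1(t)|\lesssim\jb T\,\delta(\eps+\delta)\jb t^{-\sigma},
\]
so $\|N_1\|_T\lesssim\jb T\,\delta(\eps+\delta)$ by \eqref{norm}. Lemma \ref{lin} applied to \eqref{volt} now gives
\[
\delta=\|w\|_T\lesssim\eps+\jb T(\eps+\delta)\,\delta\le\eps+\delta_0\,\delta .
\]
The implicit constant does not depend on $\delta_0$, so the last term is absorbed when $\delta_0$ is small.
\end{proof}

\subsection{Conclusion}\label{sec:end}
The function $T\mapsto\|w\|_T$ is continuous. Increasing $C_0$ if necessary, we have $\|w\|_0=\eps|\Cc[r^0]|\le C_0\eps$. Choose $C$ and $\eps_0$ such that
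\[
(1+2C_0)(\eps_0+1/C)\le\delta_0 .
\]
If $T\le T_\eps=1/(C\eps)$ and $\|w\|_T\le2C_0\eps$, then \eqref{boot} holds, and Proposition \ref{main} gives $\|w\|_T\le C_0\eps$. By continuity, this bound and \eqref{boot} hold for all $T\le T_\eps$.

We now take $T=T_\eps$. Then $|M-M_0|\le C_0\eps\le\mu$, so $M\in I_0$. Since $\Cc[\eta_M]=M$, we have $\eps\zeta=z$, and (i) follows from \eqref{z}. Assertion (ii) is Lemma \ref{supp}.

For (iii), let $H_M(a)$ be the energy of the orbit with action $a$. From $\eps r=\rho+(G_{M_0}-G_M)(h_M)$ we get
\[
\eps\,g(t,\theta,a)=u\big(t,\theta,\omega_M(a)\big)+(G_{M_0}-G_M)\big(H_M(a)\big).
\]
For $\eps_0$ small, the interior of a fixed interval $[a_-,a_+]\subset(0,8\sqrt M/\pi)$ contains $\omega_M^{-1}(Y)$. The first term is supported in $\T\times[a_-,a_+]$ and is bounded by Proposition \ref{energy}, with $\delta\le C_0\eps$. By (H1), the second term vanishes for $a\ge a_+$ and equals $G_{M_0}(-M_0)-G_M(-M)$ for $a\le a_-$. By (H2), this term and each of its derivatives are $O(|M-M_0|)=O(\eps)$. This proves (iii) and completes the proof of Theorem \ref{thm2}.\qed

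\medskip
Finally, \eqref{equ} and the bound $\jb t\|u\|_{H^1}\lesssim1$ give $\|\partial_tu\|_{L^2}\lesssim\eps\jb t^{-\sigma}$. We thus also obtain the finite time scattering estimate $\|g(t)-g(T_\eps)\|_{L^2}\lesssim\jb t^{1-\sigma}$ on $[0,T_\eps]$.

\end{document}
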